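\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\rank}{rank}
\newcommand{\OG}{\mathrm{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sym}{\mathcal{S}}

\begin{document}
\title[Automorphisms of Enriques surfaces modulo 2]{On automorphisms of Enriques surfaces modulo 2: a short proof of a theorem of Brandhorst, Rams and Shimada}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An automorphism of a complex Enriques surface acts on the numerical N\'eron--Severi lattice. Brandhorst, Rams and Shimada determined, with the help of a computer, which factors occur in the modulo-$2$ reduction of its characteristic polynomial. We give a short proof of their theorem that can be checked by hand. The main restriction comes from the fixed curves of one involution of the K3 cover. The examples come from two explicit isometries, which yield generators of the symmetric group $\Sym_9$.
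\end{abstract}
\maketitle

\section{Introduction}

This note is concerned with the action of an automorphism $f$ of a complex Enriques surface $Y$ on the lattice $\Num(Y)=\NS(Y)/\mathrm{Tors}$. We write $p_f$ for the characteristic polynomial of this action, $\Phi_m$ for the $m$-th cyclotomic polynomial, and $F_m\in\F_2[x]$ for the reduction of $\Phi_m$. One calls $f$ \emph{semi-symplectic} if it acts as the identity on $H^0(Y,K_Y^{\otimes 2})$.

We give a new proof of the following result \cite[Theorem~1.1]{BRS}.

\begin{theorem}[Brandhorst--Rams--Shimada]\label{main}\hfill

a) For every automorphism $f$ of a complex Enriques surface, $(p_f\bmod 2)$ is a product of polynomials taken, possibly with repetitions, from the list
\[
F_1,\quad F_3,\quad F_5,\quad F_7,\quad F_9 .
\]

b) Every polynomial on this list divides $(p_f\bmod 2)$ for some such $f$. Whenever $F_7$ or $F_9$ divides $(p_f\bmod 2)$, the automorphism $f$ is semi-symplectic.
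\end{theorem}

Matsumoto, Ohashi and Rams \cite{MOR} had obtained the same list with $F_{15}$ added, and had found $F_1,F_3,F_5$ in examples of Dolgachev \cite{Dol}. The remaining three factors were settled in \cite{BRS}. The proof there runs through the possible genera of the kernels of cyclotomic polynomials, partly by machine. It then computes generators of automorphism groups by an implementation of Borcherds' method, which was later applied to many more families in \cite{BS}. The proof below needs neither genera nor Borcherds' method, and it uses no result of \cite{BRS} or \cite{MOR}.

Let us outline the argument. Let $X$ be the K3 cover of $Y$. Suppose that $f$ commutes with a numerically trivial involution. A suitable lift of this involution to $X$ fixes four or five pairs of rational curves. Their classes break the anti-invariant cohomology into pieces that are too small to carry $\Phi_7$, $\Phi_9$ or $\Phi_{15}$ (Lemma~\ref{key}). When $F_{15}$ occurs, such an involution can be written down at once, and this gives a). For the examples we take the surfaces of \cite[Prop.~4.7]{BRS}, whose anti-invariant cohomology carries an action of $\Sym_9$. A single formula shows that the cycle types $(8,1)$ and $(7,2)$ come from automorphisms, and hence all of $\Sym_9$ does (Section~\ref{sec-real}).

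The last assertion of b) is proved in Section~\ref{sec-semi}, again by Lemma~\ref{key}. In \cite[\S\S4--5]{BRS} the automorphism is first replaced by a suitable power; we prove the assertion for $f$ itself. On the way we find that the image of $\Aut(Y)$ in $\mathrm{GL}(H^0(Y,K_Y^{\otimes2}))$ is always a $2$-group (Prop.~\ref{odd}), which answers \cite[Question~1.4]{BRS} in part.

Several ideas are borrowed. The passage to the anti-invariant lattice (Lemma~\ref{charpol}) is that of \cite{MOR}, which builds on work of Oguiso. The description of the ample cone (Lemma~\ref{chamber}) goes back to Nikulin \cite{Nik} and Namikawa \cite{Nam}; see also \cite{BS,BG}. Numerically trivial involutions were studied by Mukai and Namikawa \cite{MN}, and the invariance of the fixed locus of such an involution is used in \cite[Theorem~3.3]{MMV} to prove that certain surfaces have zero entropy. A related zero-entropy lemma of Oguiso and Yu \cite{OY} is an ingredient of the proof in \cite{BRS}. Finally, Prop.~\ref{odd} is a reduction to the case of finite order, which is due to Mukai and Ohashi \cite{MO}.

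\medskip
\noindent
{\bf Notation:} All surfaces are complex. We write $U$ for the hyperbolic plane and take the root lattices $A_n$, $E_8$ negative definite. A \emph{root} is a vector of square $-2$, and $s_v$ is the reflection in a vector $v$. For a lattice $\Lambda$, we denote by $\Lambda^\vee$ its dual, by $\Lambda(2)$ the same group with the form doubled, and by $\Lambda^g$ the sublattice fixed by an isometry $g$. Numbered references to \cite{BRS} are to the version of September 2019.

\section{Preliminaries}\label{sec-prel}

\subsection*{Basic notation}
Let $\pi\colon X\to Y$ be the K3 cover, $\varepsilon$ its covering involution, and $\omega\neq0$ a holomorphic $2$-form on $X$. Put $L:=\Num(Y)$, and let $N\subset H^2(X,\Z)$ be the sublattice on which $\varepsilon^*=-1$. Then $\omega\in N\otimes\C$, and
\[
L\cong U\oplus E_8,\qquad N\cong U\oplus (U\oplus E_8)(2)
\]
(see \cite{Nam} or \cite[Ch.~VIII]{BHPV}). The lattice $N\cap\omega^\perp=N\cap\NS(X)$ is orthogonal to an ample class. Hence it is negative definite and contains no roots.

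We equip $V:=L/2L$ with the quadratic form $q(\bar x)=x^2/2 \bmod 2$. It is a sum of five hyperbolic planes, so
\begin{equation}\label{527}
V \text{ has } 2^9+2^4-1=527=17\cdot31 \text{ non-zero vectors with } q=0 .
\end{equation}
The gluing of $\pi^*L\cong L(2)$ with $N$ is described by a surjection $2N^\vee\to V$, $n\mapsto\bar n$, with kernel $2N$. It satisfies $q(\bar n)=n^2/4\bmod 2$, and
\begin{equation}\label{glue}
H^2(X,\Z)=\{\tfrac12(\pi^*x+n)\mid x\in L,\ n\in2N^\vee,\ \bar x=\bar n\}.
\end{equation}
Thus an isometry $g$ of $L$ or of $N$ induces an isometry $\bar g$ of $V$.

Let $H$ be the group of those $g\in\OG(N)$ that multiply $\omega$ by a scalar, which we call $\lambda(g)$. This group is finite, since it preserves a positive definite plane in $N\otimes\R$ and its negative definite complement. Let $\PP\subset L\otimes\R$ be the positive cone containing the ample classes. By \eqref{glue}, the group
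\[
\Gamma:=\{(a,g)\in\OG(L)\times H\mid a(\PP)=\PP,\ \bar a=\bar g\}
\]
acts on $H^2(X,\Z)$ by Hodge isometries commuting with $\varepsilon^*=(1,-1)$.

An automorphism $f$ of $Y$ has two lifts $\tilde f$ and $\tilde f\varepsilon$ to $X$. We write $\tilde f^*=(f^*,f_N)\in\Gamma$. We denote by $p_N$ the characteristic polynomial of $f_N$, and by $\bar f$ the induced isometry of $V$. The automorphism $f$ is semi-symplectic exactly when $\lambda(f_N)=\pm1$.

\subsection*{Classical results}
Besides the topological and holomorphic Lefschetz formulas, we use the following facts.
\begin{itemize}
\item[(A)] The maps $\OG(L)\to\OG(V)$ and $\OG(E_8)\to\OG(E_8/2E_8)$ are onto (\cite{BP}, \cite[Ch.~VI, \S4, Ex.~1]{Bou}). By Witt's theorem, every isometry between two subspaces of $(V,q)$ is therefore induced by an isometry of $L$.
\item[(B)] A Hodge isometry of $H^2(X,\Z)$ that sends some ample class to an ample class is induced by a unique automorphism of $X$. Every $\omega\in N\otimes\C$ with $\omega^2=0$ and $\omega\cdot\overline{\omega}>0$ that is orthogonal to no root of $N$ is the period of an Enriques surface \cite[Ch.~VIII]{BHPV}.
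\item[(C)] If an involution of $X$ fixes $\omega$, then its $(-1)$-eigenspace in $H^2(X,\Q)$ has dimension $8$. Otherwise its fixed locus is a disjoint union of smooth curves (Nikulin; see \cite[Ch.~15]{Huy}). By Smith's inequality \cite[Ch.~III]{Bre}, the sum of the modulo-$2$ Betti numbers of the fixed locus is at most that of $X$, namely $24$.
\end{itemize}

\subsection*{Characteristic polynomials}
As $H$ is finite, $p_N$ is a product of cyclotomic polynomials. For odd $m$ the polynomials $F_m$ are pairwise coprime, and $\Phi_{2^jm}$ reduces to $F_m^{\varphi(2^j)}$.

\begin{lemma}[{cf.\ \cite[Lemma~2.1]{MOR}}]\label{charpol}
We have $p_N\equiv (x+1)^2\,p_f \bmod 2$.
\end{lemma}
\begin{proof}
The space $N/2N$ has the invariant subspace $2N^\vee/2N\cong V$, with quotient $N/2N^\vee\cong U/2U$. The function $n^2/2\bmod 2$ is well defined on this quotient and takes the value $1$ exactly once. So $f_N$ fixes a non-zero vector of the quotient, and its characteristic polynomial there is $(x+1)^2$.
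\end{proof}

\subsection*{Chambers}
Put
\[
\Delta:=\{n\in 2N^\vee\cap\omega^\perp\mid n^2=-4\}.
\]
For $n\in\Delta$, the reflection $s_n(x)=x+\frac12(x\cdot n)n$ lies in $H$ and induces the reflection of $V$ in $\bar n$. We call a root $r\in L$ \emph{nodal} if $\bar r=\bar n$ for some $n\in\Delta$. Let $W\subset\Gamma$ be the subgroup generated by the corresponding pairs $(s_r,s_n)$. Note that $W$ fixes $\omega$.

The hyperplanes $r^\perp$ with $r$ nodal will be called \emph{mirrors}. The connected components of their complement in $\PP$ are the \emph{chambers}. The group $\Gamma$ permutes the mirrors. By the theory of reflection groups, $W$ is transitive on the chambers, and the closure of a chamber meets each $W$-orbit in $\PP$ exactly once.

\begin{lemma}\label{chamber}
The ample cone of $Y$ is a chamber. An element of $\Gamma$ that preserves it equals $\tilde f^*$ for a lift of some $f\in\Aut(Y)$. An element of $\Gamma$ that preserves any chamber is conjugate under $W$ to such an $\tilde f^*$.
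\end{lemma}
\begin{proof}
The ample cone of $Y$ is the preimage under $\pi^*$ of that of $X$. The latter is a component of the positive cone of $X$ minus the hyperplanes $\delta^\perp$, where $\delta$ runs over the roots of $\NS(X)$.

Write $\delta=\frac12(\pi^*r+n)$ as in \eqref{glue}. Then $n\in\omega^\perp$ and $2r^2+n^2=-8$, and the preimage of $\delta^\perp$ is $r^\perp$. We have $r\ne0$ and $n\neq0$, since neither $N\cap\omega^\perp$ nor $L(2)$ has roots. If $r^\perp$ meets $\PP$, then $2r^2$ and $n^2$ are both negative multiples of $4$. So $n\in\Delta$ and $r$ is a nodal root. Conversely, every nodal root arises in this way. This proves the first claim. The others follow from (B) and the transitivity of $W$.
\end{proof}

\section{Excluding the factors \texorpdfstring{$F_{11}$ and $F_{15}$}{F11 and F15}}\label{sec-excl}

In this section we prove Theorem~\ref{main}.a. The geometric input is the following lemma.

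\begin{lemma}\label{key}
Let $f\in\Aut(Y)$. Suppose that $f_N$ commutes with an involution $\sigma\in H\setminus\{\pm1\}$ such that $\bar\sigma=1$. Then every irreducible factor of $p_N$ over $\Q$ has degree at most $5$.
\end{lemma}
\begin{proof}
Changing the sign of $\sigma$ if necessary, we may assume that $\lambda(\sigma)=-1$. By (B), the pair $(1,\sigma)\in\Gamma$ is induced by an involution $\tau$ of $X$ that commutes with $\varepsilon$ and $\tilde f$. The involution $\tau\varepsilon$ acts as $(1,-\sigma)$ and fixes $\omega$. So $\rank N^\sigma=8$ by (C).

It follows that $\tau^*$ has trace $10+8-4=14$ on $H^2(X,\Z)$, and the fixed locus of $\tau$ has Euler number $16$. If this locus consists of $c$ curves whose genera add up to $d$, then
\[
2c-2d=16,\qquad 2c+2d\le24
\]
by (C). Hence $c\le10$, and at least $8$ of the curves are rational. The involution $\varepsilon$ has no fixed point, so it preserves no smooth rational curve. The rational fixed curves therefore form $k$ pairs $\{R,\varepsilon R\}$, where $k\in\{4,5\}$.

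The $k$ classes $[R]-[\varepsilon R]$ lie in $N^\sigma$, have square $-4$, and are pairwise orthogonal. They are permuted up to sign by $f_N$, so they span an invariant sublattice $K$ of rank $k$. The successive quotients of the $f_N$-invariant filtration $0\subset K\subset N^\sigma\subset N$ have ranks $k$, $8-k$ and $4$. All three are at most $5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}.a]
Squaring a matrix over $\F_2$ does not change its characteristic polynomial. So we may assume that $f_N$ has odd order. By Lemma~\ref{charpol}, $(p_f\bmod 2)$ is a product of polynomials $F_m$ with $m$ odd and $\varphi(m)\le10$, that is, with $m\in\{1,3,5,7,9,11,15\}$. We have to exclude the products
\[
F_{11},\qquad F_{15}F_3,\qquad F_{15}F_1^2 .
\]

In the first case $\bar f$ has order $11$ and fixes no non-zero vector. In the second case $\bar f^{\,5}$ has order $3$ and fixes no non-zero vector. Both contradict \eqref{527}.

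In the third case $p_N=\Phi_{15}\Phi_1^4$. Put
\[
\sigma:=1-2\,\Phi_{15}(f_N).
\]
Since $\Phi_{15}(1)=1$, this endomorphism of $N$ is $-1$ on $N^{f_N}$ and $+1$ on the orthogonal complement. So it is an involutive isometry other than $\pm1$. The formula shows that $\sigma$ commutes with $f_N$, has $\omega$ as an eigenvector, and acts trivially on $V$. As $\deg\Phi_{15}=8$, this contradicts Lemma~\ref{key}.
\end{proof}

\section{Realizing the five factors}\label{sec-real}

Here we show that a single surface realizes all five polynomials. We use the model
\[
A_8=\{z\in\Z^9\mid z_1+\dots+z_9=0\},\qquad z^2=-\textstyle\sum z_i^2 .
\]
The root $\alpha_{ij}$ has entry $1$ in place $i$ and entry $-1$ in place $j$.

The lattice $U\oplus E_8$ has a basis of roots with diagram $T_{2,3,7}$, and a chain of eight of them spans a primitive copy of $A_8$. This gives a primitive embedding
\[
A_8(2)\hookrightarrow (U\oplus E_8)(2)\subset N,\qquad z\mapsto n_z,
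\]
with image in $2N^\vee$. The orthogonal complement of the image has signature $(2,2)$, and a very general period $\omega$ in it satisfies $N\cap\omega^\perp=A_8(2)$. This lattice has no roots, so $\omega$ is the period of an Enriques surface $Y$ by (B). We fix this surface for the rest of the section.

The set $\Delta$ consists of the vectors $n_\alpha$, where $\alpha$ is a root of $A_8$. The reflections in them generate a subgroup $\Sym_9\subset H$, which contains the second component of every element of $W$. Let $G\subset\Sym_9$ be the subgroup of elements of the form $f_N$ with $f\in\Aut(Y)$. The next statement corresponds to \cite[Prop.~4.7]{BRS}, which was obtained by computer.

\begin{proposition}\label{S9}
We have $G=\Sym_9$.
\end{proposition}

It will follow from the lemma below. The isometry in its proof is modelled on a translation of an elliptic fibration that rotates two fibres of types $I_k$ and $I_{9-k}$, but we do not need this interpretation.

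\begin{lemma}\label{cycles}
For $1\le k\le 8$, the group $G$ contains a permutation of cycle type $(k,9-k)$.
\end{lemma}
\begin{proof}
Divide the indices into the blocks $\{1,\dots,k\}$ and $\{k+1,\dots,9\}$, and put $\ell(z):=z_1+\dots+z_k$ for $z\in A_8$. We regard $A_8$ as a sublattice of index $3$ in $E_8$. Write $L=U\oplus E_8$, where $U$ has a basis $e,e'$ of isotropic vectors in the closure of $\PP$ with $e\cdot e'=1$.

The maps $z\mapsto\bar n_z$ and $z\mapsto\bar z+\ell(z)\bar e'$ from $A_8/2A_8$ to $V$ both preserve the quadratic form. They are injective because $\det A_8$ is odd. By (A) we can choose the decomposition of $L$ so that
\begin{equation}\label{position}
\bar n_z=\bar z+\ell(z)\,\bar e'\qquad\text{for all } z\in A_8 .
\end{equation}
A root of $L$ orthogonal to $e$ is a root of $E_8$ plus a multiple of $e$. Two roots of $E_8$ that are congruent modulo $2$ agree up to sign. So by \eqref{position} the nodal roots orthogonal to $e$ are
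\begin{equation}\label{vertical}
\alpha_{ij}+2le,\qquad l\in\Z,\quad i\neq j \text{ in the same block}.
\end{equation}

\emph{A chamber.} Let $D\subset E_8\otimes\R=A_8\otimes\R$ be the set defined by
\[
y_1>\dots>y_k>y_1-1,\qquad y_{k+1}>\dots>y_9>y_{k+1}-1,
\]
and put
\[
\Omega:=\{x=e'+te+2y\mid t\in\R,\ y\in D,\ x^2>2\}.
\]
This is a non-empty convex subset of $\PP$. We claim that it meets no mirror. Suppose that $x\in\Omega$ is orthogonal to a nodal root $r$. The vector $(r\cdot e)x-r$ lies in $e^\perp$, which is negative semi-definite. Hence $(r\cdot e)^2x^2\le2$, and so $r\cdot e=0$. Thus $r$ is one of the roots \eqref{vertical}, and $x\cdot r=2l-2(y_i-y_j)$. This is not zero, because $0<|y_i-y_j|<1$. The claim follows, and $\Omega$ lies in a single chamber.

\emph{An isometry preserving it.} The set $D$ is invariant under the affine map
\[
y\longmapsto (y_2,\dots,y_k,\ y_1-1;\ \ y_9+1,\ y_{k+1},\dots,y_8).
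\]
This map is $y\mapsto cy+u$, where $u=\alpha_{k+1,k}$ and $c$ permutes each block cyclically. The permutation $c$ is a product of reflections $s_{\alpha_{ij}}$ with $i,j$ in the same block. In particular it acts on $E_8$. Composing it with an Eichler transvection, we get the isometry $a$ of $L$ given by
\[
e\mapsto e,\qquad e'\mapsto e'+2u+4e,\qquad z\mapsto cz-2(cz\cdot u)e\quad(z\in E_8).
\]
It sends $e'+te+2y$ to a vector of the form $e'+t'e+2(cy+u)$. So it preserves $\Omega$, and with it the chamber containing $\Omega$.

Modulo $2$ we have $a\equiv 1_U\oplus c$. By \eqref{position}, the reflections $s_\alpha$ and $s_{n_\alpha}$ induce the same map of $V$ whenever $\ell(\alpha)=0$. Hence $(a,c)\in\Gamma$, where $c$ is now viewed in $\Sym_9\subset H$. By Lemma~\ref{chamber}, some $\Sym_9$-conjugate of $c$ belongs to $G$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{S9}]
The group $G$ contains elements of types $(8,1)$ and $(7,2)$. The second one moves the fixed point of the first, so $G$ is transitive. Since it contains an $8$-cycle, it is doubly transitive. The seventh power of the second element is a transposition. Thus $G$ contains all transpositions.
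\end{proof}

\section{The factors \texorpdfstring{$F_7$, $F_9$}{F7, F9} and the 2-form}\label{sec-semi}

We return to an arbitrary Enriques surface $Y$. Our aim is to show that $\lambda(f_N)=\pm1$ when $F_7$ or $F_9$ occurs. The odd part of $\lambda(f_N)$ can be handled without this assumption.

\begin{proposition}\label{odd}
The order of the group $\lambda(H)$ is a power of $2$.
\end{proposition}
\begin{proof}
Let $p$ be an odd prime, and let $g\in H$ have order a power of $p$. We must show that $\lambda(g)=1$. As $\rank N=12$, we may assume that $p\le13$. By \eqref{527}, $\bar g$ fixes a non-zero vector with $q=0$. The fixed space of $\bar g$ is non-degenerate, because $\bar g$ has odd order. So it contains a hyperbolic plane. By (A) we can write $L=U\oplus E_8$ with $U$ reducing to this plane, and lift $\bar g$ to an isometry $a$ that is trivial on $U$. Then $\gamma:=(a,g)$ lies in $\Gamma$ and fixes a vector $v\in L\cap\PP$.

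Conjugating $\gamma$ by an element of $W$, we may assume that $v$ is nef. Choose $w\in W$ such that $w\gamma$ preserves the ample cone. Then $wv=w\gamma v$ is nef as well, so $wv=v$. Hence $w\gamma$ fixes $v$, and therefore has finite order. By Lemma~\ref{chamber}, it is induced by an automorphism of $X$ of finite order that commutes with $\varepsilon$ and multiplies $\omega$ by $\lambda(g)$.

For suitable $j$, the $2^j$-th power $\phi$ of this automorphism has odd order. Then $\varepsilon$ is a power of $\phi\varepsilon$, so $\phi\varepsilon$ has no fixed point. It multiplies $\omega$ by $-\lambda(g)^{2^j}$, and the holomorphic Lefschetz formula gives $1-\lambda(g)^{-2^j}=0$. Since $\lambda(g)$ has odd order, $\lambda(g)=1$.
\end{proof}

\begin{proposition}\label{semi}
Let $f\in\Aut(Y)$ and $m\in\{7,9\}$. If $F_m$ divides $(p_f\bmod2)$, then $\lambda(f_N)=\pm1$.
\end{proposition}
\begin{proof}
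By Lemma~\ref{charpol}, the factor $F_m$ occurs exactly once in $(p_N\bmod 2)$. So $\Phi_m$ or $\Phi_{2m}$ divides $p_N$, and we choose the lift $\tilde f$ for which $\Phi_m$ does. As $\deg\Phi_m=6$, Lemma~\ref{key} shows that
\begin{equation}\label{star}
\bar\sigma\ne1 \text{ for every involution } \sigma\in H\setminus\{\pm1\} \text{ commuting with } f_N .
\end{equation}
Put $P:=\ker\Phi_m(f_N)\subset N$; it has rank $6$. There is an $\bar f$-invariant orthogonal decomposition $V=V_6\oplus V_4$, where $V_6=\ker F_m(\bar f)$ and $F_m(\bar f)$ is invertible on the $4$-dimensional space $V_4$. Let $g$ generate the Sylow $2$-subgroup of $\langle f_N\rangle$. It acts trivially on $P$ and on $V_6$, since $f_N$ has odd order there.

Suppose that $\lambda(f_N)\neq\pm1$. By Prop.~\ref{odd}, the order of $\lambda(g)$ is at least $4$. We shall construct an involution that violates \eqref{star}.

\smallskip
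\emph{Step 1: the action of $g$ on $V$.}
The involution in $\langle g\rangle$ is trivial on $P$, so it is not $-1$. By \eqref{star}, the group $\langle g\rangle$ acts faithfully on $V_4$. A non-degenerate quadratic space of dimension $4$ over $\F_2$ is the reduction of $A_4$ or of $A_2\oplus A_2$. Its orthogonal group is $\Sym_5$ or $\Sym_3\wr\Sym_2$ respectively, and transpositions act as reflections. Neither group has an element of order $8$. In both, the square of an element of order $4$ is a product of two disjoint transpositions, which that element interchanges. Therefore $g$ has order $4$, $\lambda(g^2)=-1$, and
\[
\bar g^2=s_{t_1}s_{t_2},
\]
where $t_1\neq t_2$ are orthogonal, satisfy $q(t_i)=1$, and are interchanged by $\bar g$.

If $g^2$ were $-1$ on $P^\perp$, we would have $(g^2+1)\Phi_m(f_N)=0$, and so $\bar g^2=1$ on $V_4$. Hence
\begin{equation}\label{seven}
\rank N^{g^2}\ge7 .
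\end{equation}

\smallskip
\emph{Step 2: $t_1$ and $t_2$ lift to $\Delta$.}
By (A) there are orthogonal roots $r_1,r_2\in L$ with $\bar r_i=t_i$. The involution $(s_{r_1}s_{r_2},-g^2)\in\Gamma$ fixes $\omega$. By \eqref{seven}, its $(-1)$-eigenspace has dimension at least $9$. So it preserves no chamber, by Lemma~\ref{chamber} and (C). Its fixed set $\PP\cap r_1^\perp\cap r_2^\perp$ is therefore covered by mirrors, and hence lies in one of them. The only roots of $L$ in $\Q r_1+\Q r_2$ are $\pm r_1,\pm r_2$, so $r_1$ or $r_2$ is nodal. Since $g$ preserves $\Delta$ and interchanges $t_1$ and $t_2$, there are $n_1,n_2\in\Delta$ with $\bar n_i=t_i$.

\smallskip
\emph{Step 3: the involution.}
A vector $n\in\Delta$ is determined up to sign by $\bar n$. Indeed, if $n'\in\Delta$ and $\bar n'=\bar n$, then the two vectors $\frac12(n\pm n')$ lie in $N\cap\omega^\perp$ and their squares add up to $-4$. Neither is a root, so one of them is zero.

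The map $\bar f$ commutes with $\bar g^2$. So it permutes $t_1$ and $t_2$, which are the only vectors with $q=1$ in the image of $\bar g^2-1$. Consequently $f_N$ permutes $\pm n_1,\pm n_2$. Since $t_1$ and $t_2$ are orthogonal, $n_1\cdot n_2$ is divisible by $4$. By the Cauchy--Schwarz inequality $|n_1\cdot n_2|<4$, so $n_1\cdot n_2=0$. Thus $s_{n_1}s_{n_2}$ is an involution that commutes with $f_N$, and hence with $g$. Put
\[
\sigma:=g^2s_{n_1}s_{n_2}\in H .
\]
Then $\sigma^2=1$, $\bar\sigma=1$, and $\sigma$ commutes with $f_N$. We have $\sigma\ne1$ because $\lambda(\sigma)=-1$. We have $\sigma\neq-1$ because $\rank N^\sigma\ge 7-2$ by \eqref{seven}. This contradicts \eqref{star}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}.b]
Let $m\in\{1,3,5,7,9\}$. By Prop.~\ref{S9}, the surface of Section~\ref{sec-real} has an automorphism $f$ such that $f_N\in\Sym_9$ is an $m$-cycle. Then $p_N=(x^m-1)(x-1)^{12-m}$, and Lemma~\ref{charpol} gives
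\[
p_f\equiv(x^m-1)(x-1)^{10-m}\bmod 2 .
\]
This polynomial is divisible by $F_m$. The second assertion is Prop.~\ref{semi}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHPV} W.~Barth, K.~Hulek, C.~Peters, A.~Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem{BP} W.~Barth, C.~Peters, \emph{Automorphisms of Enriques surfaces}, Invent. Math. \textbf{73} (1983), 383--411.

\bibitem{Bou} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6}, Hermann, 1968.

\bibitem{BG} S.~Brandhorst, V.~Gonz\'alez-Alonso, \emph{Orbits of smooth rational curves on Enriques surfaces}, arXiv:2507.07516.

\bibitem{BRS} S.~Brandhorst, S.~Rams, I.~Shimada, \emph{On characteristic polynomials of automorphisms of Enriques surfaces}, Publ. Res. Inst. Math. Sci. \textbf{59} (2023), 633--656; arXiv:1909.10813.

\bibitem{BS} S.~Brandhorst, I.~Shimada, \emph{Automorphism groups of certain Enriques surfaces}, Found. Comput. Math. \textbf{22} (2022); arXiv:2012.10622.

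\bibitem{Bre} G.~E.~Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem{Dol} I.~Dolgachev, \emph{Salem numbers and Enriques surfaces}, Exp. Math. \textbf{27} (2018); arXiv:1601.04222.

\bibitem{Huy} D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem{MMV} G.~Martin, G.~Mezzedimi, D.~C.~Veniani, \emph{Enriques surfaces of zero entropy}, arXiv:2406.18407.

\bibitem{MOR} Y.~Matsumoto, H.~Ohashi, S.~Rams, \emph{On automorphisms of Enriques surfaces and their entropy}, Math. Nachr. \textbf{291} (2018); arXiv:1707.02563.

\bibitem{MN} S.~Mukai, Y.~Namikawa, \emph{Automorphisms of Enriques surfaces which act trivially on the cohomology groups}, Invent. Math. \textbf{77} (1984), 383--397.

\bibitem{MO} S.~Mukai, H.~Ohashi, \emph{Finite groups of automorphisms of Enriques surfaces and the Mathieu group $M_{12}$}, arXiv:1410.7535.

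\bibitem{Nam} Y.~Namikawa, \emph{Periods of Enriques surfaces}, Math. Ann. \textbf{270} (1985), 201--222.

\bibitem{Nik} V.~V.~Nikulin, \emph{On a description of the automorphism groups of Enriques surfaces}, Soviet Math. Dokl. \textbf{30} (1984), 282--285.

\bibitem{OY} K.~Oguiso, X.~Yu, \emph{Minimum positive entropy of complex Enriques surface automorphisms}, Duke Math. J. \textbf{169} (2020); arXiv:1807.09452.

\end{thebibliography}

\end{document}
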